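\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Lom}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\1}{\mathbf 1}
\newcommand{\bg}{\bar\gamma}

\begin{document}
\title{Synchronization and Chaos for the Stochastic SIR Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SIR equation with an increasing incidence function $f$ and a white noise on the removal rate,
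\begin{equation*}
\begin{cases}
dS(t)=\big[\mu(1-S(t))-I(t)f(S(t))\big]dt,\\
dI(t)=\big[f(S(t))-\gamma\big]I(t)dt+\sigma I(t)dB(t).
\end{cases}
\end{equation*}
When the disease is permanent, the solution has a unique stationary distribution. We show that for small birth rate $\mu$ the permanent regime contains a second threshold, at $\sigma\asymp\mu^{3/4}$. Below it the top Lyapunov exponent is negative, and all solutions driven by the same noise synchronize. Above it, and up to any fixed distance from the extinction threshold, the exponent is positive and distinct solutions never synchronize. For fixed $\sigma$ the exponent is at least of order $\mu\ln(1/\mu)$. Thus noise of any intensity that leaves the disease permanent makes the model chaotic if the hosts live long enough, although the model without noise is globally stable.
\end{abstract}

\section{Introduction}\label{sec:int}
The SIR model of Kermack and McKendrick \cite{KM} describes a disease that confers lasting immunity. With births, deaths and a fluctuating environment, the densities of susceptible and infected individuals are commonly modeled by
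\begin{equation}\label{full}
\begin{cases}
dS=\big[\mu(1-S)-If\big]dt+\sigma_1S\,dB_1-\sigma_3Ig\,dB_3,\\
dI=\big[f-\gamma\big]I\,dt+\sigma I\,dB+\sigma_3Ig\,dB_3.
\end{cases}
\end{equation}
Here $\mu$ is the birth and death rate, $\gamma$ is the total removal rate of infected individuals, $f$ and $g$ are functions of the state, and $B,B_1,B_3$ are independent Brownian motions. Du and Nhu \cite{DN}, following Dieu, Nguyen, Du and Yin \cite{DNDY}, found a threshold number $R$ for \eqref{full}. Under a monotonicity condition, the disease dies out if $R<1$, and the law of the solution converges to a unique endemic distribution if $R>1$. Later work treated related models, rates of convergence and critical cases \cite{NYZ,NS}; see \cite{Ben} for a general theory.

At the level of distributions, therefore, the stochastic model behaves like the deterministic one, with $R$ in the role of the reproduction number. The deterministic theory says more, however: an endemic solution forgets its initial value. The stochastic counterpart is a question about paths. Do two populations that experience the same environment end up with the same epidemic? Ecologists call such synchronization the Moran effect \cite{Mor}. The opposite possibility, that noise creates sensitive dependence on initial values, has long been discussed in connection with measles and population cycles \cite{RW,BSch,ET}. The evidence in \cite{RW,BSch} is largely numerical and concerns seasonally forced models. The quantity that separates the two behaviors is the top Lyapunov exponent $\lambda_1$ of the endemic state. We know of no published proof that it can be positive for \eqref{full}.

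We answer the question for the equation
\begin{equation}\label{sir}
\begin{cases}
dS=\big[\mu(1-S)-If(S)\big]dt,\\
dI=\big[f(S)-\gamma\big]I\,dt+\sigma I\,dB,
\end{cases}
\qquad R=\frac{f(1)}{\gamma+\sigma^2/2},
\end{equation}
when $\mu$ is small. This is the case of childhood diseases, whose infectious period is a tiny fraction of a lifetime. Uniformly for $R$ bounded away from $1$, we prove the following.
\begin{itemize}
\item If $\sigma\le c\mu^{3/4}$, then $\lambda_1\le-\mu/4$, and any two solutions approach each other exponentially fast (Theorem \ref{sync}).
\item If $\sigma\ge C\mu^{3/4}$, then $\lambda_1\ge\mu$, and any two distinct solutions stay apart for most of the time. If $\sigma^2\ge C\mu$, then $\lambda_1\ge c\mu\ln(\sigma^2/\mu)$ (Theorem \ref{chaos}).
\item If $\sigma^2<2\gamma$, chaos persists for \eqref{full} with small $\sigma_1,\sigma_3$ (Theorem \ref{robust}).
\end{itemize}

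Positive exponents caused by shear and noise \cite{LY} have been proved for small perturbations of a planar Hamiltonian system \cite{BG}, for a model limit cycle \cite{ELR}, and for the Hopf normal form \cite{CE,Bax23}. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} introduced a method for weakly damped systems that is based on a Fisher information identity, an infinitesimal form of the entropy formula of \cite{Bax89}. We use their identity throughout. It is also classical that epidemic models with small $\mu$ are nearly conservative \cite{SS}. For $\sigma\lesssim\sqrt\mu$ this allows a compactness argument in the style of \cite{BBP}, which we make uniform as the amplitude of the oscillations shrinks. The power $3/4$ agrees with the scaling found in \cite{Bax23} for a stable focus.

The main difficulty lies in the range $\sigma\gg\sqrt\mu$, which contains every fixed noise intensity. There the solution consists of short outbreaks separated by long periods in which $I$ is exponentially small. The stationary distributions of $(S,\ln I)$ are not tight, and the noise during an outbreak need not be small, so the methods above do not apply. We show instead that every outbreak contributes a logarithmically large amount of Fisher information, either while it grows or while it declines.

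Section \ref{secpre} collects preliminary results and defines $\lambda_1$. Section \ref{secsync} treats synchronization and Section \ref{secchaos} treats chaos. Section \ref{secdis} gives examples, adds the other two noises, and lists what remains open.

\section{Preliminary results and the exponent $\lambda_1$}\label{secpre}
Put $\bg=\gamma+\sigma^2/2$. We work under the following conditions.
\begin{asp}\label{asp}
The function $f$ is real analytic near $[0,1]$, $f(0)=0$, and $f'>0$ on $[0,1]$. For a fixed $\delta_0\in(0,1)$, the parameters satisfy $0<\mu\le1$, $\sigma>0$, $\gamma\ge\delta_0$ and $R\ge1+\delta_0$.
\end{asp}
In particular $\sigma$ is bounded. Unless we say otherwise, positive constants $c,C$ and the constants in $O(\cdot)$ and $\asymp$ do not depend on $(\mu,\gamma,\sigma)$. Solutions start in the invariant set $0<S\le1$, $I>0$.

\subsection{The stationary distribution}
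The point $S_*=f^{-1}(\bg)$ stays in a compact subset of $(0,1)$. Define
$$I_*=\frac{\mu(1-S_*)}{\bg},\qquad \omega^2=\mu f'(S_*)(1-S_*)\asymp\mu,\qquad \ell=\frac\sigma\omega .$$
We shall see that $\omega$ is the frequency of small oscillations and $\ell$ measures their amplitude. In the coordinates
$$p=\bg f'(S_*)\int_{S_*}^S\frac{ds}{f(s)},\qquad y=\ln\frac I{I_*},$$
the process $x=(p,y)$ lives on $\M=(-\infty,p_+]\times\R$, where $p_+\asymp1$, and solves
\begin{equation}\label{py}
dp=\omega^2\big(k(p)-e^y\big)dt,\qquad dy=v(p)\,dt+\sigma\,dB .
\end{equation}
Here $v=f(S)-\bg$ and $k=\bg(1-S)/\big((1-S_*)f(S)\big)$. Both are analytic in $p$, slightly beyond $p_+$ as well. We have $v(0)=0$, $v'(0)=k(0)=1$, and
$$v'=\frac{f(S)f'(S)}{\bg f'(S_*)},\quad -k'=\frac{1+(1-S)f'(S)/f(S)}{(1-S_*)f'(S_*)},\quad 1-k=\frac{(1-S_*)v+\bg(S-S_*)}{(1-S_*)f(S)} .$$
Since $1+k\asymp1/f(S)$, it follows that
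\begin{equation}\label{coef}
-k'\asymp\frac1{v'}\asymp\frac{1-k}v\asymp1+k,\qquad |v|\asymp|p|\wedge1,\qquad p^2\le Cv^2(1+k).
\end{equation}
The last bound holds because $k$ grows exponentially as $p\to-\infty$. Let $\Lom$ be the generator of \eqref{py} and $\Xi=1+k+e^y$.

\begin{thm}\label{erg}
The process $x$ is strong Feller and positive Harris recurrent. Its stationary distribution $\pi$ satisfies $\pi(\Xi)<\infty$, has the origin in its support, and is ergodic for every skeleton chain.
\end{thm}
\begin{proof}
Constants here may depend on the parameters. The bracket of $\partial_y$ with the drift has $p$-component $-\omega^2e^y\ne0$, so the process is strong Feller by H\"ormander's theorem \cite{Hor}. A control can bring $y$ to $0$ and hold it there, and then $p\to0$. Hence every neighborhood of the origin is reached with positive probability at all large times. Consequently compact sets are petite, and the process and each skeleton have at most one invariant distribution, whose support contains the origin.

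Take $0<r<2\gamma/\sigma^2$, $b=\mu^{-1}\max f'$ and $\mathcal V=(S+I)^{1+r}-p-M(y+bS)$. Since $f(S)+b\mu(1-S)\ge f(1)$,
$$\Lom\mathcal V\le C-M(f(1)-\bg)+C_MI-cI^{1+r}-\omega^2k,$$
with $C,c$ independent of $M$. For large $M$ this is at most $-c'\Xi$ outside a compact set, for some $c'>0$. As $\mathcal V\to\infty$ at infinity in $\M$, the drift criterion \cite[Theorem 4.2]{MT} gives the result.
\end{proof}

\subsection{Estimates of the moments}
Unless a starting point is specified, $\E$ and $\PP$ refer to the stationary process. If $\varphi$ is smooth, $\Lom\varphi$ is integrable and $\partial_y\varphi$ is bounded, then
\begin{equation}\label{stat}
\E\Lom\varphi=0 .
\end{equation}
To see this, divide It\^o's formula by $t$ and let $t\to\infty$. By truncation, \eqref{stat} also holds for $\varphi=e^y$.

\begin{lem}\label{mom}
Let $m(y)=(y^2\wedge1)(1+e^y)$. The following assertions hold.
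\begin{itemize}
\item[{\rm(i)}] $\E v=0$, $\E k=\E e^y\le C$, and $\E[h(p)e^y]=\E[h(p)k]$ for bounded $h$.
\item[{\rm(ii)}] $\E[v^2(1+k)]+\E p^2+\E[\Xi\1_{\{p<-1\}}]\le C\sigma^2$.
\item[{\rm(iii)}] $\E m(y)\le C\ell^2$, and $\PP\{|y|\ge n\}\le C(\sigma+\ell^2/n)$ for $n\ge1$.
\end{itemize}
\end{lem}
\begin{proof}
Apply \eqref{stat} to $y$ and to $\int_0^ph$. Applied to $S+I$, it gives $\gamma\E I\le\mu$. This proves (i). Applied to $e^y$, it gives $\E[ve^y]=-\frac{\sigma^2}2\E e^y$. Hence $\E[v(1-k)]=\frac{\sigma^2}2\E e^y$, and (ii) follows from (i) and \eqref{coef}.

For (iii), apply \eqref{stat} to $v(p)\zeta(y)$ with $\zeta=n\tanh(y/n)$. Since $|v'(k-1)|\le C|v|$,
$$\E[v'(e^y-1)\zeta]=\E[v'(k-1)\zeta]+\omega^{-2}\E\big[v^2\zeta'+\tfrac{\sigma^2}2v\zeta''\big]\le C\sigma(\E\zeta^2)^{1/2}+C\ell^2 .$$
The integrand on the left is nonnegative, and $v'\ge c$ on $\{p\ge-1\}$. With $n=1$ and (ii) we get $\E m\le C\sigma(\E m)^{1/2}+C\ell^2$, which is the first claim because $\sigma\le C\ell$. The second follows from $|\zeta|\le n$ and $(e^y-1)\zeta\ge cn$ on $\{|y|\ge n\}$.
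\end{proof}

\subsection{The exponent $\lambda_1$}
In the coordinates $(p/\omega,y)$, the linearization of \eqref{py} is $\dot U=A(x)U$, where
$$A=\omega\begin{pmatrix}\omega k'&-e^y\\ v'&0\end{pmatrix},\qquad\|A\|\le C\omega\Xi .$$
Let $\Phi_t$ be its fundamental matrix. By the subadditive ergodic theorem and Harris recurrence,
$$\lambda_1=\lim_{t\to\infty}\frac1t\ln\|\Phi_t\|$$
exists almost surely for every initial point and is a constant. It is the same in the coordinates $(S,I)$, because $x(t)/t\to0$ by Lemma \ref{mom}(i). The sum of the two exponents is
\begin{equation}\label{sum}
\lambda_\Sigma=\E\operatorname{tr}A=\omega^2\E k'\ge-C\omega^2 .
\end{equation}

Write $U=|U|(\cos\theta,\sin\theta)$. Then $\dot\theta=\Theta$ and $\frac d{dt}\ln|U|=Q$, where
\begin{equation}\label{QT}
\begin{aligned}
Q/\omega&=\omega k'\cos^2\theta+(v'-e^y)\sin\theta\cos\theta,\\
\Theta/\omega&=v'\cos^2\theta+e^y\sin^2\theta-\omega k'\sin\theta\cos\theta .
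\end{aligned}
\end{equation}
From now on $\nu$ denotes any stationary distribution of the process $(x,\theta)$, whose generator we also call $\Lom$. The $x$-marginal of $\nu$ is $\pi$, and \eqref{stat} holds for $\nu$. Put $\Lambda(\nu)=\nu(Q)=t^{-1}\E\ln(|U(t)|/|U(0)|)$. Then $\Lambda(\nu)\le\lambda_1$. Equality holds for at least one $\nu$, namely any limit of time averages started from $\pi$ and an independent uniform angle.

The next result follows from the Fisher information identity of \cite[Theorem A]{BBP}. We include a proof, since our densities are not positive and we do not assume that $\nu$ is unique.

\begin{prop}\label{fisher}
Let $\I(\nu)=4(\Lambda(\nu)-\lambda_\Sigma)/\sigma^2$. If $\varphi$ is smooth and $\varphi,\partial_y\varphi$ are bounded, then
\begin{equation}\label{fi}
|\nu(\partial_y\varphi)|^2\le\I(\nu)\,\nu(\varphi^2).
\end{equation}
If $\varphi$ does not depend on $\theta$, then $\I(\nu)$ can be replaced by $-2\lambda_\Sigma/\sigma^2\le C\ell^{-2}$.
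\end{prop}
\begin{proof}
Let $Y$ be the drift of $(x,\theta)$. We first check H\"ormander's condition. In the chart $w=\omega\cot\theta$, the $w$-component of $Y$ is $\omega^2k'w-\omega^2e^y-v'w^2$. So $[\partial_y,Y]=-\omega^2e^yZ$ with $Z=\partial_p+\partial_w$. Modulo $\partial_y$ and $Z$, the bracket $\operatorname{ad}_Z^jY$, $j\ge1$, equals $Z^j\big(\omega^2(k'w-k)-v'w^2\big)\partial_w$. The function in parentheses is analytic, and by \eqref{coef} it tends to $\infty$ along $(p+t,w+t)$ as $t\to-\infty$. Hence at each point one of these derivatives is nonzero. In the chart $u=1/w$ we have $Z=\partial_p-u^2\partial_u$, and at $u=0$ the $u$-component of $\operatorname{ad}_Z^jY$ is $v^{(j+1)}(p)$. One of these is nonzero, since $v'$ is analytic and not constant.

Thus $\nu$, extended by zero beyond $p_+$, has a smooth density $F$, and $\frac{\sigma^2}2\partial_y^2F=\operatorname{div}(FY)$. From \eqref{QT}, $\operatorname{div}Y=2\operatorname{tr}A-2Q$. Take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, and define $h$ by $h(0)=h'(0)=0$ and $h''(t)=\chi(t)/t$. Multiplying the equation by $h'(F)$ gives
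$$\frac{\sigma^2}2\chi(F)\frac{|\partial_yF|^2}F=\frac{\sigma^2}2\partial_y^2h(F)-\operatorname{div}(h(F)Y)-\Big(\int_0^F\chi\Big)\operatorname{div}Y .$$
Integrate against a cutoff of $(p,y)$ at scale $n$. The first two terms on the right contribute $O(1/n)$, because $h(F)\le C_\chi F$ and $\pi(\Xi)<\infty$. Letting $n\to\infty$ and then $\chi\uparrow1$, we obtain
$$\int_{\{F>0\}}\frac{|\partial_yF|^2}F=-\frac2{\sigma^2}\nu(\operatorname{div}Y)=\I(\nu).$$
Integration by parts and the Cauchy--Schwarz inequality give \eqref{fi}. The same computation for the density of $\pi$, where the divergence is $\operatorname{tr}A$, gives the last claim.
\end{proof}

\section{Synchronization}\label{secsync}
Let $a=-\omega^2k'(0)=\mu\big[1+(1-S_*)f'(S_*)/\bg\big]\ge\mu$. For small $\mu$, the number $a/2$ is the damping rate of \eqref{py} at the origin when the term $\sigma\,dB$ is removed.

\begin{thm}\label{sync}
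There is a constant $C$ such that
\begin{equation}\label{exp}
\Big|\lambda_1+\frac a2\Big|\le C\big(\sigma^2\mu^{-1/2}+\mu^{3/2}\big).
\end{equation}
Moreover, there are $c_*,\mu_*>0$ such that if $\mu\le\mu_*$ and $\sigma\le c_*\mu^{3/4}$, then $\lambda_1\le-\mu/4$, and any two solutions of \eqref{sir} driven by the same $B$ satisfy
$$\limsup_{t\to\infty}\frac1t\ln\big(|S(t)-\tilde S(t)|+|I(t)-\tilde I(t)|\big)<0\quad\text{a.s.}$$
\end{thm}

Because the noise in \eqref{py} is additive, the difference $\Delta=\tilde x-x$ of two solutions, in the coordinates $(p/\omega,y)$, satisfies
\begin{equation}\label{diff}
\dot\Delta=\bar A\Delta,\qquad\bar A=\int_0^1A\big(x+u(\tilde x-x)\big)du,\qquad\|\bar A\|\le C\big(\Xi(x)+\Xi(\tilde x)\big).
\end{equation}
The next lemma follows a standard pattern; compare \cite{FGS}.

\begin{lem}\label{neg}
If $\lambda_1<0$, then for any two initial points $\Delta(t)\to0$ exponentially fast, almost surely.
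\end{lem}
\begin{proof}
First let $x$ be stationary, and choose $T$ with $\E\ln\|\Phi_T\|<0$. For $0<r\le1$, let $N_r$ be the supremum of $|\Delta(T)|/|\Delta(0)|$ over all second solutions with $0<|\Delta|<r$ on $[0,T]$. While $|\Delta|\le1$ we have $\|\bar A\|\le C\Xi(x)$. So $\ln N_r\le G:=C\int_0^T\Xi(x(t))dt$, which is integrable, and $\lim_{r\downarrow0}N_r\le\|\Phi_T\|$. Fix $r$ with $\E\ln N_r<0$. Let $N^{(n)},G^{(n)}$ be the shifts of $N_r,G$ by time $nT$. By the ergodic theorem, $\prod_{i<n}N^{(i)}$ decays exponentially and $G^{(n)}=o(n)$. Thus
$$\rho=r\inf_{n\ge0}\Big(e^{G^{(n)}}\prod_{i<n}N^{(i)}\Big)^{-1}>0\quad\text{a.s.}$$
By induction on $n$, $|\Delta(0)|<\rho$ implies that $\Delta(t)\to0$ exponentially.

Let $h(x,\tilde x)$ be the probability of exponential convergence. The origin is in the support of $\pi$, so the strong Feller property gives $\rho_0>0$ and a neighborhood of the origin from which, with probability at least $3/4$, the radius $\rho$ at time $1$ exceeds $\rho_0$. By continuity in the initial point, $h\ge1/2$ when both points are close to the origin.

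Without the noise term, $\int_0^pv+\omega^2(e^y-1-y)$ has derivative $\omega^2v(k-1)\le0$ along \eqref{py}, and LaSalle's principle shows that the origin attracts compact sets. Since $B$ stays small on a bounded interval with positive probability, $h$ is bounded below by a positive constant on each compact set of pairs. By the ergodic theorem the pair visits such a set at arbitrarily large times. The martingale $h(x(t),\tilde x(t))$ tends to the indicator of convergence, so this indicator is $1$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sync}]
We use test functions as in \cite{APW}. Put $z=p/\omega+iy$ and $\mathfrak m=|z|^2\wedge1$. Let $\chi(z)$ be a smooth cutoff, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. By Lemma \ref{mom},
$$\E\mathfrak m+\E[(1-\chi)\Xi]\le C\ell^2 .$$
For $|z|\le1$, equations \eqref{py} and \eqref{QT} give
$$\omega^{-1}\Lom z=iz+O(|z|^2+\omega^2),\qquad\Theta/\omega=1+O(|z|+\omega),$$
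$$\frac Q\omega=-\frac a{2\omega}(1+\cos2\theta)-\frac y2\sin2\theta+O(|z|^2+\omega^2).$$
The second-order part of $\omega^{-1}\Lom$ is $\frac12\omega\ell^2\partial_y^2$. Therefore
\begin{align*}
\omega^{-1}\Lom(\chi ze^{\pm2i\theta})&=i(1\pm2)\chi ze^{\pm2i\theta}+O(\mathfrak m+\omega^2+\omega\ell^2),\\
\omega^{-1}\Lom(\chi e^{2i\theta})&=2i\chi e^{2i\theta}+O(\sqrt{\mathfrak m}+\omega+\omega\ell^2).
\end{align*}
By \eqref{stat}, $\nu(\chi y\sin2\theta)=O(\ell^2+\omega^2)$ and $\nu(\chi\cos2\theta)=O(\ell+\omega+\omega\ell^2)$. Since $a\asymp\omega^2$, we get $\Lambda(\nu)=-a/2+O(\omega\ell^2+\omega^3)$ for every $\nu$. This proves \eqref{exp}, and hence $\lambda_1\le-\mu/4$ if $c_*$ and $\mu_*$ are small. The last claim follows from Lemma \ref{neg} and $y(t)/t\to0$.
\end{proof}

\section{Chaos}\label{secchaos}
\begin{thm}\label{chaos}
The following assertions hold.
\begin{itemize}
\item[{\rm(a)}] For every $M>0$ there is $C_M$ such that $\sigma\ge C_M\mu^{3/4}$ implies $\lambda_1\ge\inf_\nu\Lambda(\nu)\ge M\mu$.
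\item[{\rm(b)}] There are $c^*,C^*>0$ such that $\sigma^2\ge C^*\mu$ implies $\lambda_1\ge\inf_\nu\Lambda(\nu)\ge c^*\mu\ln(\sigma^2/\mu)$.
\item[{\rm(c)}] If $\sigma\ge C_1\mu^{3/4}$, then any two solutions of \eqref{sir} with distinct initial points and the same $B$ satisfy
$$\lim_{r\downarrow0}\limsup_{T\to\infty}\frac1T\int_0^T\1_{\{|S(t)-\tilde S(t)|+|I(t)-\tilde I(t)|<r\}}dt=0\quad\text{a.s.}$$
\end{itemize}
\end{thm}

By \eqref{sum}, $\Lambda(\nu)\ge\omega^2\big(\frac14\ell^2\I(\nu)-C\big)$. So we have to show that $\ell^2\I(\nu)$ is large, which means that $\nu$ is not too smooth in $y$. The reason is that the dynamics pushes the tangent direction toward a graph whose position depends on $y$. For large $\ell$ this happens on the flanks of each outbreak (Proposition \ref{large}). For bounded $\ell$ it is caused by the shear of a limiting oscillator (Proposition \ref{bounded}).

\subsection{Large outbreaks}
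In this subsection $\ell$ is large. Put
$$\eps=\ell^{-2},\qquad L=\ln(1/\eps),\qquad q=p/\sigma,\qquad\eta=y-L,\qquad s=\sigma t,$$
and $V(q)=v(\sigma q)/\sigma$, $K(q)=k(\sigma q)$. With a new Brownian motion, still called $B$, and with $w=\delta q/\delta\eta$ the slope of the tangent vector, the equations become
\begin{equation}\label{qe}
dq=(\eps K-e^\eta)ds,\qquad d\eta=V\,ds+\sqrt\sigma\,dB,\qquad\frac{dw}{ds}=-e^\eta-V'w^2+\eps K'w .
\end{equation}
Here $0<V'\le C$ and $|K'|\le C(1+K)$. Generators and times refer to $s$. Lemma \ref{mom} gives
\begin{equation}\label{mq}
\E V=0,\qquad\E[V^2(1+K)]+\E q^2+\E K\le C,\qquad\E[e^\eta(1+|V|)]\le C\eps .
\end{equation}

\begin{lem}\label{occ}
For $N\ge1$, $\PP\{\eta>-N\}\le C\eps N^2$ and $\E[e^\eta\1_{\{\eta\le-N\}}]\le C\eps N^2e^{-N}$.
\end{lem}
\begin{proof}
Let $P=\PP\{\eta>-N\}$. Apply the last part of Proposition \ref{fisher} to smooth approximations of $(\eta+N)^+\wedge N$. This gives $\PP\{-N<\eta<0\}\le C\eps^{1/2}NP^{1/2}$. Also $\PP\{\eta\ge0\}\le C\eps$ by \eqref{mq}. The first bound follows, and the second comes from summing it over unit intervals.
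\end{proof}

\begin{lem}\label{hit}
There are positive constants $\delta,D,T,c_0$ such that, for small $\eps$, the stationary process visits
$$\Sigma=\{\eta=-L/4,\ -D\le q\le-\delta\}$$
during $[0,T/\eps]$ with probability at least $c_0$.
\end{lem}
\begin{proof}
We first show that $q$ is not concentrated at $0$. For small $d>0$, let $\rho(q)$ increase smoothly from $0$ to $1$ within $[-2d,2d]$, with $\rho'\le C/d$ everywhere and $\rho'\ge1/(4d)$ on $[-d,d]$. Let $\psi(\eta)$ increase smoothly from $0$ to $1$ within $[-N-1,-N]$. By \eqref{stat} for $\rho\psi$, together with \eqref{mq} and Lemma \ref{occ},
$$\E[e^\eta\rho'\psi]=\eps\E[K\rho'\psi]+\E\big[\rho(V\psi'+\tfrac\sigma2\psi'')\big]\le C\eps^2N^2/d+C\eps e^N .$$
Moreover $\eps\E[K\rho']=\E[e^\eta\rho']\le\E[e^\eta\rho'\psi]+C\eps N^2e^{-N}/d$. Hence
$$\PP\{|q|\le d\}\le C(\eps N^2+de^N+N^2e^{-N}).$$
This is at most $1/2$ if we choose first $N$, then $d$, then $\eps$. So $\E|V|\ge c$. Since $\E V=0$, $\E V^2\le C$ and $|V|\le C|q|$, there are $\delta,c_0>0$ with $\PP\{q\le-2\delta\}\ge4c_0$.

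Put $s_*=T/\eps$ and consider the event
\begin{gather*}
q(s_*)\le-2\delta,\qquad q(0)>-T,\qquad|q(s_*)|+\int_0^{s_*}\eps K\,ds\le D,\\
\eta(s_*)<-L/4,\qquad\int_0^{s_*}e^\eta\1_{\{\eta\le-L/4\}}ds\le\delta .
\end{gather*}
By \eqref{mq} and Lemma \ref{occ}, it has probability at least $c_0$ if we choose first $T$, then $D$, then $\eps$. On this event, suppose that $\eta\le-L/4$ on $[s,s_*]$. Then $q\le-\delta$ there, so $K\ge1$ there, and $-D\le q(s)\le-\delta-\eps(s_*-s)$. This is impossible for $s=0$. Thus there is a last time at which $\eta=-L/4$, and at that time the process is in $\Sigma$.
\end{proof}

The next lemma is the key step. It holds for every initial direction, so we need no information about what an outbreak does to tangent vectors.

\begin{lem}\label{flight}
There are positive constants $M,T_1,c_1$ with the following property. For small $\eps$, any starting point in $\Sigma$ and any initial direction, with probability at least $1/2$ the process spends time at least $c_1L/2$ in
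$$\mathcal G=\{-L/2\le\eta\le-L/4,\ |w|\le Me^\eta\}$$
during $[0,T_1/\eps]$.
\end{lem}
\begin{proof}
\emph{Step 1: the motion between outbreaks.} Let $\bar q'=K(\bar q)$ and $\bar z'=V(\bar q)$, with $\bar q(0)=q(0)$ and $\bar z(0)=0$. The function $\bar z$ is strictly convex. Its slope is negative at first and eventually positive, so it has exactly one positive zero $t_1$. The data $(q(0),\bg,\sigma)$ lie in a compact set, and the equations depend smoothly on them, with $V(q)=q$ and $K=1$ at $\sigma=0$. Hence there are constants $t_0,v_0>0$ such that $3t_0\le t_1\le C$ and
$$V(\bar q)\le-2v_0\ \text{ on }[0,t_0],\qquad V(\bar q)\ge2v_0\ \text{ on }[t_1-t_0,t_1+t_0].$$
By convexity, $\bar z\le-2v_0t_0$ on $[t_0,t_1-t_0]$. Put $s_0=t_0/\eps$ and $s_1=(t_1-t_0)/\eps$. Let $s_2$ and $s_3$ be the first times after $s_1$ at which $\eta\ge-3L$ and $\eta\ge-L/4$, respectively.

\emph{Step 2: a good event.} Let $\tilde B=B(s_2+\cdot)-B(s_2)$ and $L_1=3L/v_0$. Define
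$$b(s)=\sup_{r\ge0}\big(\sqrt\sigma|B(r)-B(s)|-v_0|r-s|/2\big),$$
and define $\tilde b$ in the same way from $\tilde B$. For each $s$, $\PP\{b(s)>M_0\}\le4e^{-v_0M_0/\sigma}$. Given $c_1$, choose $M_0$ large. Then for small $\eps$, with probability at least $1/2$:
\begin{itemize}
\item[(i)] $|B|\le\eps^{-3/4}$ on $[0,(t_1+t_0)/\eps]$;
\item[(ii)] $\sqrt\sigma(|B|\vee|\tilde B|)\le L/16$ on $[0,L_1]$, and $b(0)\le M_0$;
\item[(iii)] each of the sets $\{b>M_0\}$ and $\{\tilde b>M_0\}$ has measure at most $c_1L/2$ in $[0,L_1]$.
\end{itemize}
We work on this event. The constant $c_1$ will be fixed in Step 3, independently of $M_0$.

\emph{Step 3: the path.} Let $\hat s$ be the minimum of $s_3$, $(t_1+t_0)/\eps$ and the first time at which $\int_0^se^\eta=\eps^{1/5}$. By (i) and Gronwall's inequality,
$$|q(s)-\bar q(\eps s)|+|\eps\eta(s)-\bar z(\eps s)|\le C\eps^{1/5}\quad\text{on }[0,\hat s].$$
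So up to time $\hat s$ we have $|V|\le C$, $V\le-v_0$ on $[0,s_0]$, $\eta\le-3L$ on $[s_0,s_2]$, and $V\ge v_0$ after $s_1$. By (ii), $\hat s\le s_2+L_1$, and up to time $\hat s$,
\begin{equation}\label{desc}
\eta(s)\le-L/4+M_0-v_0s/2\qquad(0\le s\le s_0).
\end{equation}
Thus $\int_0^{\hat s}e^\eta\le C(e^{M_0}+L)\eps^{1/4}<\eps^{1/5}$. Also $\hat s<(t_1+t_0)/\eps$, since $\bar z(t_1+t_0)\ge2v_0t_0$. Therefore $\hat s=s_3\le T_1/\eps$ for a constant $T_1$.

The process crosses $[-L/2,-L/4]$ downward during $[0,L_1]$ and upward during $[s_2,s_3]$. By (ii) and $|V|\le C$, there are intervals $J_\downarrow\subset[0,L_1]$ and $J_\uparrow\subset[s_2,s_3]$, of length at least $c_1L$, on which $-L/2\le\eta\le-L/4$. This fixes $c_1$.

\emph{Step 4: the direction.} On $[0,s_3]$ we have $V'\asymp1$ and $|K'|\le C$. Hence $W=w\exp(-\int_0^s\eps K')$ satisfies $|W|\asymp|w|$ and
$$W'=-\alpha_1-\alpha_2W^2,\qquad\alpha_1\asymp e^\eta,\quad\alpha_2\asymp1 .$$
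We use the following fact about such equations. If $W(0)\in[0,\infty]$, $\mathcal A(s)=\int_0^s\alpha_1$ and $\int_0^s\alpha_2\mathcal A\le1/8$, then
\begin{equation}\label{ric}
-2\mathcal A(s)\le W(s)\le\Big(\int_0^s\alpha_2\Big)^{-1}.
\end{equation}
Indeed, $(1/W)'\ge\alpha_2$ while $W>0$. Afterwards $-W\le\mathcal A+\int\alpha_2W^2$, with the integral taken from the zero of $W$, and this is at most $\frac32\mathcal A$ as long as $-W\le2\mathcal A$.

Suppose first that $W(s_0)\in[0,\infty]$. Apply \eqref{ric} forward from $s_0$. Its condition holds because
$$\int_{s_0}^{s_3}\int_{s_0}^se^{\eta(r)}dr\,ds\le C(\eps+L^2\eps^{1/4}).$$
If $s\in J_\uparrow$ and $\tilde b(s-s_2)\le M_0$, then $\eta(r)\le\eta(s)+M_0-v_0(s-r)/2$ for $s_2\le r\le s$. Since $s-s_0\ge t_0/\eps$,
$$|w(s)|\le C\eps+C\int_{s_0}^se^{\eta(r)}dr\le C\eps+Ce^{M_0}e^{\eta(s)} .$$

Suppose now that $W(s_0)<0$. The function $-W(s_0-\cdot)$ solves an equation of the same form, so we apply \eqref{ric} backward from $s_0$. Its condition holds because $\int_0^{s_0}re^{\eta(r)}dr\le Ce^{M_0}\eps^{1/4}$ by \eqref{desc}. If $s\in J_\downarrow$ and $b(s)\le M_0$, then in the same way
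$$|w(s)|\le C\eps+C\int_s^{s_0}e^{\eta(r)}dr\le C\eps+Ce^{M_0}e^{\eta(s)} .$$
On both intervals $e^\eta\ge\eps^{1/2}$. In either case (iii) gives the claim with $M=Ce^{M_0}$.
\end{proof}

\begin{prop}\label{large}
For all small $\eps$ and every $\nu$, $\I(\nu)\ge c\eps L$.
\end{prop}
\begin{proof}
Start the process from $\nu$. By Lemmas \ref{hit} and \ref{flight} and the strong Markov property, $\nu(\mathcal G)(T+T_1)/\eps\ge c_0c_1L/4$. Thus $\nu(\mathcal G)\ge c\eps L$.

Let $\chi(\eta)=\chi_0(\eta/L)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[-\frac12,-\frac14]$ and supported in $[-1,-\frac18]$. Let $d=\eps^{1/16}$ and $\kappa(w)=\kappa_0(w/d)$, where $\kappa_0$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $\mathcal W=\{-L\le\eta\le-L/8\}$. On $\mathcal W$ we have $e^\eta\le d^2$, and $\nu(\mathcal W)\le C\eps L^2$ by Lemma \ref{occ}. Put
$$\xi=we^{-\eta},\qquad\varphi=\chi\kappa\arctan\xi,\qquad\Gamma=\frac{\chi\kappa}{1+\xi^2}.$$
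For small $\eps$, $\chi\kappa=1$ on $\mathcal G$, so
\begin{equation}\label{low}
\nu(\Gamma)\ge c\eps L .
\end{equation}

Direct differentiation gives
$$e^\eta\partial_w\varphi=\Gamma+O(d)\1_{\mathcal W},\quad w^2\partial_w\varphi=O(d)\1_{\mathcal W},\quad|w\partial_w\varphi|\le C,\quad|\partial_\eta\varphi|^2\le C(\Gamma+L^{-2}\1_{\mathcal W}).$$
Since $dL^2\le C$ and $\E|K'|\le C$, equations \eqref{stat} and \eqref{qe} yield
$$\nu(\Gamma)\le|\nu(V\partial_\eta\varphi)|+C|\nu(\partial_\eta^2\varphi)|+C\eps .$$
Apply \eqref{fi} to $V\varphi$ and to $\partial_\eta\varphi$. We obtain
\begin{equation}\label{up}
\nu(\Gamma)\le C\I(\nu)^{1/2}\big(\E[V^2\chi^2]+\nu(\Gamma)+\eps\big)^{1/2}+C\eps .
\end{equation}

To bound $\E[V^2\chi^2]$, apply \eqref{stat} to $V(q)\zeta(\eta)$, where $\zeta=\int_{-\infty}^\eta\chi^2\in[0,L]$. Since $\E(\chi')^2\le C\eps$,
$$\E[V^2\chi^2]=\E[V'(e^\eta-\eps K)\zeta]-\sigma\E[V\chi\chi']\le C\eps L+C\big(\eps\,\E[V^2\chi^2]\big)^{1/2}.$$
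Thus $\E[V^2\chi^2]\le C\eps L$. For large $L$, \eqref{low} and \eqref{up} now give $\nu(\Gamma)\le C(\I(\nu)\nu(\Gamma))^{1/2}$. Hence $\I(\nu)\ge c\,\nu(\Gamma)\ge c\eps L$.
\end{proof}

\subsection{Oscillations of bounded amplitude}
\begin{prop}\label{bounded}
Consider a sequence of parameters along which $\ell$ is bounded and $\omega/\ell^2\to0$. Then $\ell^2\I(\nu)\to\infty$ for any choice of the measures $\nu$.
\end{prop}
\begin{proof}
Suppose not. Along a subsequence, $\ell^2\I(\nu)$ is bounded and $\ell\to\ell_\infty\ge0$. Note that $\omega\to0$ and $\sigma=O(\omega)$. Put $u=(u_1,u_2)=(p/\sigma,y/\ell)$. By Lemma \ref{mom}, the laws of $(u,\theta)$ are tight. Let $\nu_\infty$ be a limit along a further subsequence.

\emph{Step 1: null sets.} By \eqref{fi}, $|\nu_\infty(\partial_{u_2}\varphi)|\le C\|\varphi\|_\infty$ for $\varphi\in C_c^\infty$. So the translates of $\nu_\infty$ in the direction $u_2$ are continuous in total variation. Call a Borel set \emph{thin} if it meets every line in that direction in a countable set. By Fubini's theorem, almost every translate of a thin set is $\nu_\infty$-null. By continuity, every thin set is null.

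\emph{Step 2: the limiting oscillator.} Let $G(y)=e^y-1-y$ and $H_\ell(u)=\frac12u_1^2+\ell^{-2}G(\ell u_2)$, with $H_0=\frac12|u|^2$. By \eqref{py} and \eqref{QT}, on compact sets
\begin{equation}\label{toda}
\omega^{-1}\Lom=X_\ell+O(\omega),\qquad X_\ell=-\frac{e^{\ell u_2}-1}\ell\partial_{u_1}+u_1\partial_{u_2}+(\cos^2\theta+e^{\ell u_2}\sin^2\theta)\partial_\theta .
\end{equation}
The error is an operator of order two with coefficients $O(\omega)$. The field $X_\ell$ generates the Hamiltonian flow of $H_\ell$, together with its action on directions.

Let $\mathcal Y(r)=r-r^2/6+r^3/36+\cdots$ be the inverse of the analytic function $\operatorname{sgn}(y)\sqrt{2G(y)}$. The orbit $\{H_\ell=h\}$ has period $\mathcal T(\ell^2h)$, where
$$\mathcal T(E)=\int_0^{2\pi}\mathcal Y'(\sqrt{2E}\sin\phi)\,d\phi=2\pi\Big(1+\frac E{12}+\cdots\Big).$$
So $\Omega=2\pi/\mathcal T$ is analytic on $[0,\infty)$, $\Omega'(0)\ne0$, and $\Omega'$ has countably many zeros.

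Let $\vartheta_\ell(u)\in\R/2\pi\mathbb Z$ be $\Omega(\ell^2H_\ell)$ times the time since the orbit crossed the positive $u_1$-axis. It is smooth in $(\ell,u)$ for $u\ne0$, including at $\ell=0$. Let $\psi_\ell(u,\theta)$ be the angle of the vector $(d\vartheta_\ell(U),dH_\ell(U))$, where $U$ has direction $\theta$. Along the flow, $dH_\ell(U)$ is constant and $d\vartheta_\ell(U)$ has derivative $\ell^2\Omega'(\ell^2H_\ell)\,dH_\ell(U)$. Therefore
$$X_\ell H_\ell=0,\qquad X_\ell\psi_\ell=-\ell^2\Omega'(\ell^2H_\ell)\sin^2\psi_\ell .$$

\emph{Step 3: the contradiction.} Apply \eqref{stat} to $\alpha(H_\ell)\beta(\psi_\ell)$, with $\alpha\in C_c^\infty(0,\infty)$ and $\beta$ smooth and $\pi$-periodic. Divide by $\omega\ell^2$. The error in \eqref{toda} contributes $O(\omega/\ell^2)\to0$. Writing $H,\psi$ for the functions at $\ell_\infty$, we get
$$\nu_\infty\big(\alpha(H)\,\Omega'(\ell_\infty^2H)\sin^2\psi\;\beta'(\psi)\big)=0 .$$
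Choose $\beta'=1-\beta_j$, where $\beta_j$ is a bump of mass $\pi$ and height $O(j)$ supported within $1/j$ of $\pi\mathbb Z$. Then $\beta'\sin^2\psi\to\sin^2\psi$ uniformly as $j\to\infty$. Since $\alpha$ is arbitrary, $\nu_\infty$ is carried by
$$\{u=0\}\cup\{\Omega'(\ell_\infty^2H)=0\}\cup\{u_1\cos\theta+\partial_{u_2}H\sin\theta=0\}.$$
The first two sets are thin. The part of the third with $u_1\ne0$ is also thin, because $\partial_{u_2}H$ is strictly increasing in $u_2$. Hence $u_1=0$, $\nu_\infty$-almost surely.

Finally, \eqref{toda} gives $\nu_\infty(X_{\ell_\infty}(u_1\varphi))=0$ for $\varphi\in C_c^\infty(\R^2)$, that is, $\nu_\infty(\varphi\,\partial_{u_2}H)=0$. So $\nu_\infty$ is carried by the thin set $\{u=0\}$. This is impossible for a probability measure, by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
By Proposition \ref{large} and \eqref{sum}, $\Lambda(\nu)\ge\omega^2(cL-C)$ when $\ell$ is large. As $\omega^2\asymp\mu$, this proves (b).

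If (a) fails, there is a sequence with $\sigma\mu^{-3/4}\to\infty$ and $\Lambda(\nu)<M\mu$. Then $\omega/\ell^2\asymp\mu^{3/2}/\sigma^2\to0$, and $\ell^2\I(\nu)$ is bounded. By (b), $\ell$ is bounded as well. This contradicts Proposition \ref{bounded}.

For (c) we use the occupation measure argument of stochastic persistence \cite{Ben}, applied to the diagonal as in \cite{BSt}. Write $\Delta=r(\cos\theta,\sin\theta)$. By \eqref{diff}, $(x,r,\theta)$ is a Feller diffusion that extends to $r=0$, where it coincides with the process $(x,\theta)$ of Section \ref{secpre}. Also $\frac d{dt}\ln r=\bar Q$, where $\bar Q$ is continuous, equals $Q$ at $r=0$, and is bounded in absolute value by $C(\Xi(x)+\Xi(\tilde x))$.

The ergodic theorem applies to $x$ and to $\tilde x$. So almost surely the occupation measures of $(x,r,\theta)$ are tight, $\bar Q$ is uniformly integrable for them, and each limit point $\Pi$ is stationary. Since $r(t)=o(t)$, we have $\Pi(\bar Q)\le0$. The restrictions of $\Pi$ to $\{r>0\}$ and $\{r=0\}$ are both stationary. The first gives $\bar Q$ integral zero, because $\bar Q$ is the derivative of the finite stationary process $\ln r$. The second gives it integral at least $\mu\,\Pi\{r=0\}$, by (a). Hence $\Pi\{r=0\}=0$ for every limit point. Together with tightness, this proves (c).
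\end{proof}

\section{Examples and Discussion}\label{secdis}
\subsection{Examples}
\begin{example}
Take the bilinear incidence $f(S)=\beta S$ with $\beta>\gamma$. Then $\omega^2=\mu(\beta-\bg)$ and $a=\mu R$. Let $\sigma_e=\sqrt{2(\beta-\gamma)}$, the value of $\sigma$ at which $R=1$, and fix $\sigma_0<\sigma_e$. For small $\mu$ the solutions
\begin{itemize}
\item synchronize if $0<\sigma\le c_*\mu^{3/4}$;
\item are chaotic if $C_1\mu^{3/4}\le\sigma\le\sigma_0$;
\item lose the disease if $\sigma>\sigma_e$, since $\limsup t^{-1}\ln I(t)\le\beta-\bg<0$.
\end{itemize}
At the onset of chaos $\ell\asymp\mu^{1/4}$. So by Lemma \ref{mom}, the relative fluctuations of $I$ are still small there. Chaos appears well before large outbreaks do.
\end{example}

\begin{example}
The Holling type II response $f(S)=\beta S/(m_1+S)$ satisfies Assumption \ref{asp}. With this $f$, equation \eqref{sir} is also the Monod chemostat with dilution rate $\mu$ and removal rate $\gamma$. The same threshold $\sigma\asymp\mu^{3/4}$ holds for it.
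\end{example}

\subsection{Discussion}
Chaos is not an artifact of the degenerate noise in \eqref{sir}. Let $f$ extend to a smooth, nondecreasing Lipschitz function on $[0,\infty)$. Let $g(S,I)\ge0$ be smooth, with $g(0,I)=0$, and suppose that $g$, $\nabla g$ and $I\nabla g$ are bounded. These are conditions of the type used in \cite{DN}, where existence and uniqueness of an endemic distribution for \eqref{full} are studied.

\begin{thm}\label{robust}
Fix $(\mu,\gamma,\sigma)$ with $\sigma\ge C_1\mu^{3/4}$ and $\sigma^2<2\gamma$. For all sufficiently small $\sigma_1,\sigma_3\ge0$, every ergodic stationary distribution of \eqref{full} on $(0,\infty)^2$ has a positive top Lyapunov exponent.
\end{thm}
\begin{proof}
Constants here may depend on $(\mu,\gamma,\sigma)$. Let $N=S+I$ and choose $j>2$ with $(j-1)\sigma^2<2\gamma$. For small $\sigma_1$, the generator applied to $N^j$ is at most $C-cN^j$. So $\E N^j\le C$ for all the stationary distributions in question.

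Linearize \eqref{full} in the coordinates $(S,\ln I)$. The drift matrix is $A_0+O(\sigma_3^2)$, where
$$A_0=\begin{pmatrix}-\mu-If'&-If\\f'&0\end{pmatrix},\qquad\|A_0\|\le C(1+N^2),$$
and the noise matrices are $O((\sigma_1+\sigma_3)(1+N))$. For a tangent vector with unit direction $e$, the drift of its log-norm is therefore $\langle e,A_0e\rangle+O((\sigma_1^2+\sigma_3^2)(1+N^2))$. The top exponent is at least the mean of this drift under any stationary distribution of $(S,I,e)$ with the given marginal.

Let $(\sigma_1,\sigma_3)\to0$ along a sequence. A subsequence of these distributions converges on $[0,\infty)^2\times\mathbb S^1$ to a stationary distribution of the system with $\sigma_1=\sigma_3=0$. Its $(S,I)$-marginal is a mixture of $\pi$ and the point mass at $(1,0)$. The drift of $\ln I$ has mean zero along the sequence, so $f(S)-\bg$ has mean zero in the limit. Since $\pi(v)=0$ and $f(1)>\bg$, the point mass has weight zero. After a change of frame, the limit is thus one of the measures $\nu$, and a change of frame does not alter the stationary growth rate. By uniform integrability, the lower limit of the top exponents along the subsequence is at least $\Lambda(\nu)\ge\mu$.
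\end{proof}

\begin{rem}
For fixed $\sigma$, the bound in Theorem \ref{chaos}(b) is sharp up to one logarithm. Put $J=\omega^2e^y$, $\varkappa^2=J+\omega^4$ and $\Psi=\frac12\ln(\delta y^2+\delta p^2/\varkappa^2)$. Since $k'<0$, It\^o's formula gives $\Lom\Psi\le C(\varkappa+J/\varkappa^2)$, and $\nu(\Lom\Psi)=\Lambda(\nu)$ by \eqref{stat}. Lemma \ref{occ} then yields $\lambda_1\le C_\sigma\,\mu\ln^2(1/\mu)$ for small $\mu$.
\end{rem}

Several questions remain open. We have located the transition up to constant factors, and these constants are not explicit. We have not shown that $\lambda_1$ changes sign only once between $c_*\mu^{3/4}$ and $C_1\mu^{3/4}$. Our estimates are not uniform as $R\downarrow1$. Finally, the noises $\sigma_1$ and $\sigma_3$ are treated only as small perturbations.

\end{document}
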